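\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pos}{pos}
\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wh}{\widehat}
\newcommand{\gw}[1]{\langle #1\rangle}

\begin{document}

\title[Quantum puzzle rules for two-step flag manifolds]
{Puzzle rules for the quantum cohomology of two-step flag manifolds}
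\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a puzzle formula for every structure constant of the small quantum
cohomology rings of the flag varieties $\Fl(1,b;n)$, $\Fl(a,a+1;n)$, and
$\Fl(a,n-1;n)$. For an arbitrary two-step flag variety we determine exactly
which monomials in the quantum parameters occur in products of two Schubert
classes. We also give puzzle formulas in four families of extremal degrees and
in the top degree. The proofs show that a general curve of any contributing
degree is determined by three of its points, replace it by a three-step flag
when the degree is extremal, and use cyclic symmetry to reach an extremal
degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Buch, Kresch, and Tamvakis \cite{BKT} identified the three point, genus zero
Gromov-Witten invariants of a Grassmannian with intersection numbers on a
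two-step flag variety. The proof of Knutson's two-step puzzle conjecture by
Buch, Kresch, Purbhoo, and Tamvakis \cite{BKPT} turned this into a quantum
Littlewood-Richardson rule. Classical Schubert calculus has since moved much
further. Knutson and Zinn-Justin \cite{KZJ} proved a puzzle rule for
three-step flag varieties. Nonnegative formulas for complete flags were found
by Spink and Tewari \cite{ST} and by Lam \cite{Lam}, and Hodges and Yin
\cite{HY} showed that all classical Schubert structure constants of type A
are in $\#\mathrm P$.

These results do not directly apply to quantum cohomology, since the
reduction of \cite{BKT} is special to Grassmannians. For other flag varieties
there are quantum Pieri rules \cite{CF,FGLX}, and Xu \cite{Xu} has a full
Littlewood-Richardson rule, even in quantum $K$-theory, for the incidence
variety $\Fl(1,n-1;n)$. The work closest to ours is that of Coskun
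\cite{Coskun}. He gave sufficient conditions on a degree for all
Gromov-Witten invariants of a partial flag variety in that degree to vanish,
and he identified the invariants in certain other degrees with classical
intersection numbers.

In this paper we settle the first of these questions for all two-step flag
varieties, and we give a complete quantum Littlewood-Richardson rule for three
two-parameter families of them. We do \emph{not} obtain a rule for all degrees
on all two-step flag varieties. Remark~\ref{rem:open} describes what is
missing.

Let $X=\Fl(a,b;n)$, with $0<a<b<n$, be the variety of flags
$A\subset B\subset V=\C^n$ with $\dim A=a$ and $\dim B=b$. Its Schubert
varieties $X_u$ are indexed by \emph{012-strings} $u$ with $a$ zeros, $b-a$
ones, and $n-b$ twos. The codimension of $X_u$ is the number $\ell(u)$ of
inversions of $u$. A map $f:\bP^1\to X$ is a pair of subbundles
$\cA\subset\cB\subset V\otimes\cO$, and its degree is
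$d=(d_1,d_2)=(-\deg\cA,-\deg\cB)$. If
\begin{equation}\label{eqn:dim}
\ell(u)+\ell(v)+\ell(w)=\dim X+b\,d_1+(n-a)\,d_2\,,
\end{equation}
then the Gromov-Witten invariant $\gw{u,v,w}_d$ is the number of maps of
degree $d$ that send $0$, $1$, $\infty$ into general translates of $X_u$,
$X_v$, $X_w$. It is zero if \eqref{eqn:dim} fails or if $d$ has a negative
entry.

Two operations on quadruples $(u,v,w,d)$ preserve this number.
\emph{Duality} replaces $X$ by $\wh X=\Fl(n-b,n-a;n)$, each string $u$ by
$\wh u=(2-u_n,\dots,2-u_1)$, and $d$ by $\wh d=(d_2,d_1)$. A \emph{rotation}
moves the first letter $i$ of one string to its end, moves the last letter $j$
of another string to its front, and replaces $d$ by
$d-\epsilon(i)+\epsilon(j)$, where
\[
\epsilon(0)=(0,0),\qquad \epsilon(1)=(1,0),\qquad \epsilon(2)=(1,1).
\]

Call a degree $d$ \emph{admissible} for $X$ if
\begin{equation}\label{eqn:adm}
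0\le d_2\le d_1\le\min(a,\ n-a,\ d_2+b-a)
\qquad\text{and}\qquad d_2\le 2(n-b).
\end{equation}
An admissible degree is \emph{extremal} if it has one of the following types:
\[
\text{(K)}\ \ d_2=0\ \text{ or }\ d_1=n-a\,;\qquad
\text{(U)}\ \ d_1-d_2=b-a\ \text{ or }\ d_2=2(n-b).
\]
If $d$ has both types, we fix either one of them.

An extremal degree $d$ converts each 012-string $u$ into a 0123-string $u^d$.
Let $P$ be the set of positions of the first $a-d_2$ zeros of $u$, and let $R$
be the set of positions of the other zeros and of the ones. Define
$P_1\subset P_2\subset P_3$ as follows.
\begin{itemize}
\item $P_1$ consists of the positions of the first $a-d_1$ zeros.
\item $P_2$ consists of $P$ and the first $d_1-d_2$ elements of $R$.
\item In type K, $P_3$ consists of $P$ and the first $b-a$ elements of $R$.
In type U, it consists of the positions of all zeros and of the first
$d_1-d_2$ ones, together with the first $d_2$ of the remaining positions.
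\end{itemize}
Then $u^d$ has the letter $0$ on $P_1$, the letter $1$ on $P_2\setminus P_1$,
the letter $2$ on $P_3\setminus P_2$, and the letter $3$ elsewhere. For
example, on $\Fl(4,5;9)$ the degree $d=(3,2)$ has type U, and $u=202210020$
gives $u^d=202311232$.

A \emph{three-step puzzle} is a triangular puzzle made from the finite list of
pieces given in \cite{KZJ} for the ordinary cohomology of three-step flag
varieties. We need only the following theorem from that paper. If $u',v',w'$
are 0123-strings indexing Schubert varieties in such a variety $Y$, then
$\int_Y[Y_{u'}]\cdot[Y_{v'}]\cdot[Y_{w'}]$ is the number of three-step puzzles
with borders $u',v',w'$, read clockwise.

Suppose that some letter $s$ occurs exactly once in the strings for $X$. Call
$d$ \emph{reduced} if $s=0$ and $d_1$ is even, if $s=1$ and $d_1-d_2$ is odd,
or if $s=2$ and $d_2$ is even. Duality, which replaces $s$ by $2-s$, preserves
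this condition. Our main result computes every Gromov-Witten invariant of $X$.

\begin{mainthm}\label{thm:main}
Let $X$ be $\Fl(1,b;n)$, $\Fl(a,a+1;n)$, or $\Fl(a,n-1;n)$, and let
$(u,v,w,d)$ satisfy \eqref{eqn:dim}.
\begin{itemize}
\item[(a)] An explicit sequence of at most $n$ rotations makes $d$ reduced.
\item[(b)] If $d$ is reduced and admissible, then it is extremal, and
$\gw{u,v,w}_d$ is the number of three-step puzzles with borders $u^d,v^d,w^d$.
\item[(c)] If $d$ is reduced but not admissible, then either part (b) applies
to the dual quadruple, or $\gw{u,v,w}_d=0$.
\end{itemize}
\end{mainthm}

In particular these invariants are in $\#\mathrm P$. Theorem~\ref{thm:main}
follows from two results that hold for all two-step flag varieties. The first
describes the powers of $q$ that occur in quantum products, a problem studied
by Fulton and Woodward \cite{FW}.

\begin{mainthm}\label{thm:degrees}
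Some invariant $\gw{u,v,w}_d$ of $X=\Fl(a,b;n)$ is nonzero if and only if $d$
is admissible for $X$ or $\wh d$ is admissible for $\wh X$. In this case a
general map $\bP^1\to X$ of degree $d$ is determined by its values at $0$,
$1$, and $\infty$.
\end{mainthm}

\begin{mainthm}\label{thm:extremal}
If $d$ is an extremal degree for $X=\Fl(a,b;n)$ and \eqref{eqn:dim} holds,
then $\gw{u,v,w}_d$ is the number of three-step puzzles with borders
$u^d,v^d,w^d$.
\end{mainthm}

The proof of Theorem~\ref{thm:extremal} uses Buch's kernel and span of a curve
\cite{Buch} in the manner of \cite{BKT}. The cases $d_2=0$ and $d_1-d_2=b-a$
are of the kind considered in \cite{Coskun}. Invariance under rotations is
also known \cite{Postnikov,Belkale,CMP}. What makes a complete rule possible
is the exact list of degrees in Theorem~\ref{thm:degrees}. When a letter
occurs only once, this list is so narrow that a change of parity moves any
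degree either off the list or to an extremal position.

This paper is organized as follows. Section~\ref{sec:strategy} deduces
Theorem~\ref{thm:main} from the other two theorems.
Section~\ref{sec:degrees} proves Theorem~\ref{thm:degrees}, and
section~\ref{sec:kernels} proves Theorem~\ref{thm:extremal}.
Section~\ref{sec:top} gives a rule of a different kind in the top degree,
which is usually not extremal.

\section{Strategy of the proof}\label{sec:strategy}

For a subspace $W\subset\C^n$, let $\pos(W)$ be the set of indices that occur
as the position of the first nonzero coordinate of a vector in $W$. The
Schubert cell of a string $u$ with letters in $\{0,\dots,k\}$ consists of the
flags $W_1\subset\dots\subset W_k$ with $\pos(W_j)=\{i:u_i<j\}$ for all $j$.
It is an orbit of the lower triangular Borel subgroup, and its closure is the
Schubert variety indexed by $u$. We allow consecutive members of a flag to
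have equal dimensions.

Let $M_d$ be the space of maps $\bP^1\to X$ of degree $d$. For $d\ge0$ it is
smooth and irreducible, and its dimension is the right side of \eqref{eqn:dim}
\cite{FP,Thomsen}. Let $\ev:M_d\to X^3$ be evaluation at $0,1,\infty$, and let
$\Gamma_d$ be the closure of its image. By Kleiman transversality
(see \cite{FP}), all invariants of degree $d$ vanish if
$\dim\Gamma_d<\dim M_d$, and otherwise
\begin{equation}\label{eqn:gw}
\gw{u,v,w}_d=\deg(M_d\to\Gamma_d)\int_{\Gamma_d}[X_u]\times[X_v]\times[X_w].
\end{equation}
The class of $\Gamma_d$ is nonzero, and products of Schubert classes form a
basis of $H^*(X^3)$. Hence some invariant of degree $d$ is nonzero if and only
if $\ev$ is generically finite onto its image.

\begin{lemma}\label{lem:principle}
Suppose that $\ev$ is injective on a nonempty open subset
$M^\circ\subset M_d$. Let $\Sigma$ be an irreducible projective variety with
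$\dim\Sigma=\dim M_d$, and suppose that $\ev|_{M^\circ}$ factors through a
morphism $\pi:\Sigma\to X^3$. Then
$\gw{u,v,w}_d=\int_\Sigma\pi^*([X_u]\times[X_v]\times[X_w])$.
\end{lemma}

\begin{proof}
The maps $M^\circ\to\Sigma$ and $M^\circ\to\Gamma_d$ are injective and
dominant, hence birational. So $\pi$ maps $\Sigma$ birationally onto
$\Gamma_d$, and the claim follows from \eqref{eqn:gw}.
\end{proof}

Invariance under duality comes from the isomorphism
$(A,B)\mapsto(B^\perp,A^\perp)$. For rotations we use the Seidel product
formula \cite{Belkale,CMP}. For $\omega=(0^{a-1},1^{b-a},2^{n-b},0)$ it states
that
\[
[X_\omega]\star[X_u]=q^{\epsilon(u_1)}\,[X_{(u_2,\dots,u_n,u_1)}]
\]
in the small quantum cohomology ring of $X$. Put $u'=(u_2,\dots,u_n,u_1)$ and
$v'=(v_n,v_1,\dots,v_{n-1})$. Computing $[X_u]\star[X_\omega]\star[X_{v'}]$ in
two ways gives
\[
q^{\epsilon(u_1)}[X_{u'}]\star[X_{v'}]=q^{\epsilon(v_n)}[X_u]\star[X_v].
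\]
Therefore $\gw{u,v,w}_d=\gw{u',v',w}_{d-\epsilon(u_1)+\epsilon(v_n)}$. We call
this the rotation of the pair $(u,v)$. It preserves \eqref{eqn:dim}, because
the displayed identities are homogeneous.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $\epsilon$, a rotation changes whether $d$ is reduced
exactly when one of the two moved letters is $s$ and the other is not. Assume
that $d$ is not reduced. Rotate the pair $(u,v)$ until either $d$ is reduced
or $v$ ends in $s$. This takes at most $n-1$ steps. Suppose that $d$ is still
not reduced. If $u$ does not begin with $s$, rotate $(u,v)$. Otherwise, if $w$
does not begin with $s$, rotate $(w,v)$. If both $u$ and $w$ begin with $s$,
then $w$ does not end in $s$, and we rotate $(u,w)$. This proves (a).

Let $d$ be reduced and admissible. If $s=0$, then $d_1\le a=1$ is even, so
$d=(0,0)$. If $s=1$, then $0\le d_1-d_2\le b-a=1$ is odd, so $d_1-d_2=b-a$. If
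$s=2$, then $d_2\le2(n-b)=2$ is even, so $d_2=0$ or $d_2=2(n-b)$. In each case
$d$ is extremal, and (b) follows from Theorem~\ref{thm:extremal}. Part (c)
follows from Theorem~\ref{thm:degrees}.
\end{proof}

\begin{example}
Let $X=\Fl(2,3;4)$ and $s=1$. The degree $(1,1)$ is not extremal. Rotating the
last two strings gives
\[
\gw{2100,\,2010,\,0021}_{(1,1)}=\gw{2100,\,0102,\,1002}_{(1,0)}.
\]
The new degree has type K, and the puzzle borders are $3101$, $0113$, $1013$.
The second is the identity string and the other two are reverses of each
other, so the invariant is $1$.

The degree $(2,2)$ also has type K. It converts the string $2100$ of a point
into the string $3233$ of a plane in $\bP^3$. Thus exactly one map of degree
$(2,2)$ sends $0,1,\infty$ to three general points of $X$.
\end{example}

\section{Curves through three points}\label{sec:degrees}

From now on we write
\[
c=n-b,\qquad y=d_1-d_2,\qquad x=b-a-y.
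\]
For $f=(\cA\subset\cB)\in M_d$ put $\cL=\cB/\cA$, $\cQ=(V\otimes\cO)/\cA$, and
$\cC=(V\otimes\cO)/\cB$. These bundles have ranks $b-a$, $n-a$, $c$ and degrees
$y$, $d_1$, $d_2$. For a vector bundle $E$ on $\bP^1$, let $\mu^+(E)$ and
$\mu^-(E)$ be the largest and smallest degrees of its line bundle summands.
The symbols $\Hom$ and $\End$ denote bundles.

\begin{prop}\label{prop:necessary}
If $\ev:M_d\to X^3$ is generically finite onto its image, then $d$ is
admissible for $X$ or $\wh d$ is admissible for $\wh X$.
\end{prop}

\begin{proof}
We may assume that $d\ne0$, and by duality that $d_1\ge d_2$. Thus $d_1>0$.
Choose $f\in M_d$ at which the differential of $\ev$ is injective, and put
$T=f^*T_X$. Then $H^0(T(-3))=0$, that is, every map $\cO(3)\to T$ is zero.

The bundle $T$ is the quotient of $\End(V\otimes\cO)$ by the endomorphisms
that preserve $\cA$ and $\cB$. Restricting endomorphisms to $\cB$ and
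projecting to $\cQ$, we obtain
\[
T=\Hom(\cB,\cQ)/\End(\cL).
\]
In particular $T$ contains $\Hom(\cA,\cL)=\Hom(\cB,\cL)/\End(\cL)$ and
$\Hom(\cL,\cC)=\Hom(\cL,\cQ)/\End(\cL)$. Hence
\begin{equation}\label{eqn:gaps}
\mu^+(\cL)\le\mu^-(\cA)+2
\qquad\text{and}\qquad
\mu^+(\cC)\le\mu^-(\cL)+2.
\end{equation}
Since $d_1>0$, we get $\mu^+(\cL)\le1$, and so $y\le b-a$.

We claim that $d_1\le n-a$. If $d_2=0$, this follows from $d_1=y\le b-a$. If
$d_2>0$, there is a nonzero map $\cO(1)\to\cB^*$. If also $d_1>n-a$, there is
a nonzero map $\cO(2)\to\cQ$. Their tensor product $\cO(3)\to\Hom(\cB,\cQ)$
must land in $\End(\cL)$. Then $\cO(2)$ maps into $\cL$, contradicting
$\mu^+(\cL)\le1$.

Next, $d_2\le2c$. Indeed, if $\mu^-(\cL)\le0$, then $\mu^+(\cC)\le2$ by
\eqref{eqn:gaps}. Otherwise $y=b-a$, and $d_2=d_1-y\le c$.

It remains to consider the inequality $d_1\le a$. If $y>0$, then
$\mu^+(\cL)=1$, so \eqref{eqn:gaps} gives $\mu^-(\cA)\ge-1$ and $d_1\le a$.
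Suppose that $y=0$. Everything above then applies to $\wh d$ as well, so it is
enough to show that $d_1\le a$ or $d_2\le c$.

If both inequalities fail, there are nonzero maps $\cO(2)\to\cA^*$ and
$\cO(2)\to\cC$, and \eqref{eqn:gaps} shows that $\cL$ is trivial. The preimage
of the subsheaf $\cO(2)\subset\cC$ in $\cQ$ is an extension of $\cO(2)$ by
$\cL$. Its class lies in $H^0(\cL)\otimes H^1(\cO(-2))$. The second factor has
dimension one, so the class comes from a trivial line subbundle of $\cL$. We
obtain a subsheaf $E\subset\cQ$ with $E\cap\cL\cong\cO$ and
$E/(E\cap\cL)\cong\cO(2)$. In the same way we obtain $E'\subset\cB^*$ with
$E'\cap\cL^*\cong\cO$ and $E'/(E'\cap\cL^*)\cong\cO(2)$.

The subsheaf $E'\otimes E\subset\Hom(\cB,\cQ)$ has rank $4$ and degree $8$,
and it meets $\End(\cL)=\cL^*\otimes\cL$ in $\cO\otimes\cO$. Its image in $T$
therefore has rank $3$ and degree $8$. This image has a summand of degree at
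least $3$, which is a contradiction.
\end{proof}

Let $M^\circ\subset M_d$ be the open subset defined by
\begin{equation}\label{eqn:open}
\mu^-(\cA)\ge-1,\qquad \mu^+(\cQ)\le1,\qquad
\mu^-(\cL)\ge0,\qquad \mu^+(\cC)\le2.
\end{equation}

\begin{prop}\label{prop:injective}
The map $\ev$ is injective on $M^\circ$. If $d$ is admissible, then $M^\circ$
is nonempty.
\end{prop}

\begin{proof}
Let $(\cA\subset\cB)$ and $(\cA'\subset\cB')$ be points of $M^\circ$ with the
same fibers at $0,1,\infty$. The natural map $\cA'\to\cQ$ vanishes at three
points and $\mu^+(\Hom(\cA',\cQ))\le2$. So this map is zero and $\cA'=\cA$.
The same argument applied to $\cB'/\cA\to\cC$ gives $\cB'=\cB$.

For the second statement put $t=\max(0,d_2-c)$, and take the direct sum of the
following curves.
\[
\begin{array}{ccc|c}
\cA&\cL&\cC&\text{number of copies}\\ \hline
\cO&0&0&a-d_1\\
0&\cO&0&x-t\\
0&0&\cO&c-d_2+t\\
\cO(-1)&\cO(1)&0&y\\
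\cO(-1)&0&\cO(1)&d_2-2t\\
\cO(-1)^2&\cO&\cO(2)&t
\end{array}
\]
The first three are constant. The next two come from the Euler sequence
$0\to\cO(-1)\to\cO^2\to\cO(1)\to0$. In the last one $\cQ=\cO(1)^2$, and
$0\to\cL\to\cQ\to\cC\to0$ is a twist of the Euler sequence. The multiplicities
are nonnegative by \eqref{eqn:adm}; note that if $t>0$, then $x-t=n-a-d_1$ and
$d_2-2t=2c-d_2$. The sum has ranks $a$, $b-a$, $c$ and degree $d$, and it
satisfies \eqref{eqn:open}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
By section~\ref{sec:strategy}, a nonzero invariant of degree $d$ exists if and
only if $\ev$ is generically finite onto its image.
Proposition~\ref{prop:necessary} gives the necessity of the stated condition.
Conversely, if $d$ or $\wh d$ is admissible, then
Proposition~\ref{prop:injective} and the irreducibility of $M_d$ show that
$\ev$ is birational onto its image.
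\end{proof}

\section{Kernels and spans}\label{sec:kernels}

Let $d$ be admissible and let $f\in M^\circ$. The bundle $\cQ$ is globally
generated and contains $\cL$, so \eqref{eqn:open} implies
\[
\cQ\cong\cO(1)^{d_1}\oplus\cO^{n-a-d_1},\qquad
\cL\cong\cO(1)^y\oplus\cO^x .
\]
Let $\cQ^+$ and $\cL^+$ be the sums of the summands of degree one. These
subbundles are canonical, and $\cL^+\subset\cQ^+$. Since $H^1(\cA)=0$, the map
$V\to H^0(\cQ)$ is surjective. Let $S=H^0(\cA)$ be its kernel, and let $N$,
$K$, $U$ be the preimages of $H^0(\cL^+)$, $H^0(\cL)$, $H^0(\cQ^+)$. Then
$S\subset N\subset K\cap U$, and
\[
\dim S=a-d_1,\quad \dim N=a-d_1+2y,\quad
\dim K=b-d_2,\quad \dim U=a+d_1.
\]
The splitting types are constant on $M^\circ$, so these subspaces depend
algebraically on $f$. In the language of \cite{Buch}, $S$ and $K$ are the
kernels of $\cA$ and $\cB$, and $U$ is the span of $\cA$.

\begin{lemma}\label{lem:incidence}
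For every $z\in\bP^1$, the flag $f(z)=(A,B)$ satisfies $S\subset A\subset U$,
$K\subset B$, and $\dim(N\cap A)=a-d_2$.
\end{lemma}

\begin{proof}
The inclusions $S\subset A$ and $K\subset B$ hold by definition. A vector of
$A$ gives a section of $\cQ$ that vanishes at $z$. Its image in the trivial
bundle $\cQ/\cQ^+$ is therefore zero, so $A\subset U$. Finally, $N\cap A$ is
the kernel of the surjection from $N$ to the fiber of $\cL^+$ at $z$.
\end{proof}

Now let $d$ be extremal. Put $Z=K$ in type K and $Z=U$ in type U. Let $Y$ be
the variety of all three-step flags with the same dimensions as
$S\subset N\subset Z$. Let $I^\circ\subset Y\times X$ be the set of
$(S,N,Z;A,B)$ such that
\[
S\subset A,\qquad N\subset B,\qquad \dim(N\cap A)=a-d_2,\qquad
\begin{cases}Z\subset B&\text{in type K},\\
A\subset Z&\text{in type U}.\end{cases}
\]
Let $I$ be its closure, with projections $p:I\to X$ and $r:I\to Y$.

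\begin{lemma}\label{lem:dimension}
The variety $I$ is irreducible, and $p$ and $r$ are locally trivial fibrations
with irreducible fibers. If $h$ is the fiber dimension of $r$, then
$\dim Y+3h=\dim M_d$.
\end{lemma}

\begin{proof}
Given $(A,B)$, choose in turn $S\subset A$, then $A'=N\cap A$ between $S$ and
$A$, then $N$ between $A'$ and $B$, and then $Z$. In type K the last space lies
between $N$ and $B$, and in type U it contains $A+N$. This exhibits $I^\circ$
as a nonempty open subset of a tower of Grassmann bundles over $X$. So $I$ is
irreducible, and the fiber dimension of $p$ is
\[
e=(a-d_1)d_1+yd_2+y(x+d_2)+
\begin{cases}xd_2&\text{in type K},\\
d_2(n-a-d_1)&\text{in type U}.\end{cases}
\]
The maps $p$ and $r$ are $\GL(V)$-equivariant maps to flag varieties. They are
therefore Zariski locally trivial, and their fibers are irreducible.

Given $(S,N,Z)$, first choose $A'$ between $S$ and $N$. In type K, next choose
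$B\supset Z$ and then $A$ between $A'$ and $B$. In type U, next choose $A$
between $A'$ and $Z$ and then $B\supset A+N$. This gives
\[
h=y^2+\begin{cases}d_2(n-a)&\text{in type K},\\
d_1d_2+xc&\text{in type U}.\end{cases}
\]
We have $\dim Y+h=\dim X+e$. Substituting $d_1=d_2+y$, $b=a+x+y$, and
$n-a=x+y+c$, we find
\[
\dim M_d-\dim Y-3h=bd_1+(n-a)d_2-e-2h=
\begin{cases}d_2\,(d_1-n+a)&\text{in type K},\\
x\,(d_2-2c)&\text{in type U}.\end{cases}
\]
This vanishes by the definition of the two types.
\end{proof}

\begin{lemma}\label{lem:strings}
For every 012-string $u$ we have $r(p^{-1}(X_u))=Y_{u^d}$ and
$\ell(u^d)\ge\ell(u)-h$. The class $r_*[p^{-1}(X_u)]$ is $[Y_{u^d}]$ if
equality holds, and is zero otherwise.
\end{lemma}

\begin{proof}
The variety $p^{-1}(X_u)$ is irreducible of dimension $\dim Y+h-\ell(u)$, and
it is stable under the Borel subgroup. Its image is therefore a Schubert
variety of codimension at least $\ell(u)-h$. Over the open cell of this
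Schubert variety, $p^{-1}(X_u)$ is a homogeneous bundle. Point stabilizers in
the Borel subgroup are connected, so the fiber of this bundle is irreducible.
If the fiber is finite, it is a single point. This proves the statement about
classes, and it remains to identify the image.

Let $W_1\subset W_2\subset\C^n$, and let $W$ be a general subspace between them
with $\dim W/W_1=k$. Then $W/W_1$ is transverse to the complete flag that the
subspaces $\langle e_i,\dots,e_n\rangle$ induce on $W_2/W_1$. Hence $\pos(W)$
consists of $\pos(W_1)$ and the first $k$ elements of
$\pos(W_2)\setminus\pos(W_1)$.

Apply this to a general point of the fiber of $p$ over a flag $(A,B)$ in the
cell of $u$. The spaces $S$ and $A'$ are general in $A$, so $\pos(S)=P_1$ and
$\pos(A')=P$. The space $N$ is general between $A'$ and $B$, so $\pos(N)=P_2$.
In type K the space $Z$ is general between $A'$ and $B$. In type U the space
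$A+N$ is general of dimension $a+y$ between $A$ and $B$, and $Z$ is a general
space containing it. In both types $\pos(Z)=P_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $\Sigma=I\times_YI\times_YI\subset Y\times X^3$. By
Lemma~\ref{lem:dimension} it is irreducible of dimension $\dim M_d$, and by
Lemma~\ref{lem:incidence} the map $\ev|_{M^\circ}$ factors through it. Since
$r$ is locally trivial, $[\Sigma]$ is the product of the three pullbacks of
$[I]$. Since $p$ is locally trivial, $[I]\cdot[Y\times X_u]=[p^{-1}(X_u)]$.
Proposition~\ref{prop:injective} and Lemma~\ref{lem:principle} now give
\[
\gw{u,v,w}_d=\int_Y r_*[p^{-1}(X_u)]\cdot r_*[p^{-1}(X_v)]
\cdot r_*[p^{-1}(X_w)].
\]
We have $\ell(u)+\ell(v)+\ell(w)-3h=\dim Y$. If the inequality of
Lemma~\ref{lem:strings} is an equality for all three strings, we conclude that
\[
\gw{u,v,w}_d=\int_Y[Y_{u^d}]\cdot[Y_{v^d}]\cdot[Y_{w^d}].
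\]
Otherwise the left side vanishes by Lemma~\ref{lem:strings}, and the right
side vanishes because the codimensions add up to more than $\dim Y$. The
theorem now follows from the puzzle rule of \cite{KZJ}.
\end{proof}

\section{A quantum Littlewood-Richardson rule in the top degree}\label{sec:top}

By duality we may assume that $a\ge c$. Theorem~\ref{thm:degrees} shows that
every contributing degree is at most $(a,a)$, and that $(a,a)$ contributes
exactly when $a\le\min(n-a,2c)$. This degree is extremal only if $a=n-a$ or
$a=2c$. Nevertheless it has a positive rule, which uses only the puzzles of
\cite{BKPT}.

Let $\sigma_\lambda$ denote the Schubert class of a partition $\lambda$ on a
Grassmannian, that is, the Schur polynomial $s_\lambda$ of the dual
tautological subbundle. Let $\sigma_\lambda(A)$ and $\sigma_\mu(B)$ be the
Schubert classes of $X$ pulled back from $\Gr(a,n)$ and $\Gr(b,n)$. By
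\cite[Theorem 1]{BKPT}, the triple intersection number
\[
m(u;\lambda,\mu)=\int_X[X_u]\cdot\sigma_\lambda(A)\cdot\sigma_\mu(B)
\]
counts the two-step puzzles whose borders are the strings of these three
classes. Below, the partitions $\lambda_i$ range over the rectangle with $a$
rows and $n-2a$ columns, and the $\mu_i$ over the rectangle with $b-a$ rows
and $c$ columns. We write $\lambda_i^\vee$ and $\mu_i^\vee$ for their
complements in these rectangles.

\begin{mainthm}\label{thm:top}
Assume that $c\le a\le\min(n-a,2c)$. For all 012-strings $u^1,u^2,u^3$,
\[
\gw{u^1,u^2,u^3}_{(a,a)}=\sum_{\lambda_i,\mu_i}\
\Bigl(\int_{\Gr(2a,n)}\prod_{i=1}^3\sigma_{\lambda_i^\vee}\Bigr)
\Bigl(\int_{\Gr(b-a,n)}\prod_{i=1}^3\sigma_{\mu_i^\vee}\Bigr)
\prod_{i=1}^3 m(u^i;\lambda_i,\mu_i).
\]
Thus this invariant counts collections of two Grassmannian puzzles and three
two-step puzzles.
\end{mainthm}

\begin{proof}
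Here $y=0$ and $x=b-a$. Put $G=\Gr(2a,n)\times\Gr(x,n)$ and $t=a-c$. Let
$\Sigma\subset G\times X^3$ be the scheme of points $(U,K;(A_i,B_i)_{i=1}^3)$
such that $A_i\subset U$ and $K\subset B_i$ for all $i$. It is the zero scheme
of a section of
\[
F=\bigoplus_{i=1}^3\bigl(\Hom(A_i,V/U)\oplus\Hom(K,V/B_i)\bigr).
\]
We have $\dim X-a(n-2a)-xc=a^2$. So every component of $\Sigma$ has dimension
at least
\[
\dim G+3a^2=a^2+3ax+2ac+xc=\dim M_{(a,a)}.
\]

Stratify $\Sigma$ by the integers $k=\dim(U\cap K)-t\ge0$ and
$j_i=\dim(A_i\cap K)$. The pairs $(U,K)$ with a given value of $k$ have
codimension $k(t+k)$ in $G$. Given such a pair, choose $A_i\cap K$ inside
$U\cap K$, then $A_i\subset U$, and then $B_i\supset A_i+K$. This involves
\[
j_i(t+k-j_i)+(a-j_i)a+j_ic=a^2+j_i(k-j_i)
\]
parameters. A nonempty stratum therefore has dimension
\[
\dim G+3a^2-k(t+k)+\sum_{i=1}^3j_i(k-j_i).
\]
The last sum is at most $3k^2/4$, so this is less than $\dim G+3a^2$ when
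$k>0$. The same is true when $k=0$ and some $j_i>0$. Hence the open stratum
$k=j_1=j_2=j_3=0$ is dense in $\Sigma$. On this stratum $B_i=A_i\oplus K$, so
as a scheme it is an open subset of a $\Gr(a,2a)^3$-bundle over $G$. It
follows that $\Sigma$ is irreducible and generically reduced of the expected
dimension, and that its class is the top Chern class of $F$.

By Lemma~\ref{lem:incidence}, the map $\ev|_{M^\circ}$ factors through
$\Sigma$. Proposition~\ref{prop:injective} and Lemma~\ref{lem:principle} give
\[
\gw{u^1,u^2,u^3}_{(a,a)}=\int_{G\times X^3}c_{\mathrm{top}}(F)\cdot
\bigl([X_{u^1}]\times[X_{u^2}]\times[X_{u^3}]\bigr).
\]
Finally, the dual Cauchy identity yields
\begin{align*}
c_{\mathrm{top}}(\Hom(A,V/U))&=\sum_\lambda
s_\lambda(A^*)\,s_{\lambda^\vee}(U^*),\\
c_{\mathrm{top}}(\Hom(K,V/B))&=\sum_\mu s_{\mu^\vee}(K^*)\,s_\mu(B^*).
\end{align*}
Substituting these expressions and integrating over each factor proves the
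theorem.
\end{proof}

\begin{remark}\label{rem:open}
Theorems~\ref{thm:degrees}, \ref{thm:extremal}, and \ref{thm:top} compute
every invariant that rotations and duality can move to a non-contributing
degree, an extremal degree, or the top degree. When $a$, $b-a$, and $n-b$ all
exceed one, the parity argument of section~\ref{sec:strategy} no longer
guarantees such a move. For a general admissible degree the spaces $K$ and $U$
are both needed and neither contains the other, so they are not part of a
flag. They are also in special relative position in general, so the pair
$(U,K)$ does not range over a product of Grassmannians. We do not know a
positive combinatorial rule in those degrees.
\end{remark}

\begin{thebibliography}{BKPT}

\bibitem[Be]{Belkale}
P.~Belkale, \emph{Transformation formulas in quantum cohomology},
Compos. Math. \textbf{140} (2004), 778--792.

\bibitem[Bu]{Buch}
A.~S. Buch, \emph{Quantum cohomology of Grassmannians},
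Compositio Math. \textbf{137} (2003), 227--235.

\bibitem[BKPT]{BKPT}
A.~S. Buch, A.~Kresch, K.~Purbhoo, and H.~Tamvakis, \emph{The puzzle
conjecture for the cohomology of two-step flag manifolds},
J. Algebraic Combin. \textbf{44} (2016), 973--1007.

\bibitem[BKT]{BKT}
A.~S. Buch, A.~Kresch, and H.~Tamvakis, \emph{Gromov-Witten invariants on
Grassmannians}, J. Amer. Math. Soc. \textbf{16} (2003), 901--915.

\bibitem[CMP]{CMP}
P.-E. Chaput, L.~Manivel, and N.~Perrin, \emph{Affine symmetries of the
equivariant quantum cohomology ring of rational homogeneous spaces},
Math. Res. Lett. \textbf{16} (2009), 7--21.

\bibitem[CF]{CF}
I.~Ciocan-Fontanine, \emph{On quantum cohomology rings of partial flag
varieties}, Duke Math. J. \textbf{98} (1999), 485--524.

\bibitem[Co]{Coskun}
I.~Coskun, \emph{The quantum cohomology of flag varieties and the periodicity
of the Schubert structure constants}, Math. Ann. \textbf{346} (2010), 419--447.

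\bibitem[FGLX]{FGLX}
N.~J.~Y. Fan, P.~L. Guo, C.~Li, and R.~Xiong, \emph{Schubert calculus in the
eye of the storm}, arXiv:2611.25956.

\bibitem[FP]{FP}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum
cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2,
Amer. Math. Soc., 1997, 45--96.

\bibitem[FW]{FW}
W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes},
J. Algebraic Geom. \textbf{13} (2004), 641--661.

\bibitem[HY]{HY}
R.~Hodges and H.~Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem[KZJ]{KZJ}
A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability I:
invariant trilinear forms}, Commun. Amer. Math. Soc. \textbf{6} (2026), 1--67.

\bibitem[La]{Lam}
T.~Lam, \emph{A combinatorial rule for Schubert multiplication},
arXiv:2612.22673.

\bibitem[Po]{Postnikov}
A.~Postnikov, \emph{Symmetries of Gromov-Witten invariants},
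Contemp. Math. \textbf{276}, Amer. Math. Soc., 2001, 251--258.

\bibitem[ST]{ST}
H.~Spink and V.~Tewari, \emph{A nonnegative formula for Schubert structure
constants}, arXiv:2612.18835.

\bibitem[Th]{Thomsen}
J.~F. Thomsen, \emph{Irreducibility of $\overline M_{0,n}(G/P,\beta)$},
Internat. J. Math. \textbf{9} (1998), 367--376.

\bibitem[Xu]{Xu}
W.~Xu, \emph{Quantum $K$-theory of incidence varieties},
Eur. J. Math. \textbf{10} (2024).

\end{thebibliography}

\end{document}
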